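# Dividing information into i.i.d. pieces: sharp constants and the exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. T. Li proved that every discrete random variable $X$ is a function of $n$ i.i.d. pieces, each of entropy at most $\frac e{e-1}H(X)/n+2.43$ bits. We reduce $2.43$ to $0.92$, show that the best additive constant converges exponentially fast in $n$ to an explicit number close to $0.240$, and show that $e/(e-1)$ is optimal. When $X$ consists of $m$ i.i.d. symbols, Li obtained the factor $1+O(\sqrt{\log m/m})$ and conjectured that $1+O(m^{-1/2})$ is the correct scaling. We show that the optimal factor is $1+m^{-2/3+o(1)}$.

## 1. Introduction

Entropies are finite, and are in nats unless bits are specified. Write $\iota_X=-\ln p_X(X)$, $\eta(x)=x\ln(1/x)$ and $h(x)=\eta(x)+\eta(1-x)$. We identify random variables with their laws when convenient. The usual stochastic order is $\preceq$, and convolution is $*$. The law $V^{*N}$ is that of a sum of $N$ independent copies of $V$, where $N$ may be an independent random integer. "ID" means infinitely divisible and supported on $[0,\infty)$.

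For a discrete random variable $X$, define
$$D_n(X)=\inf\{H(Z_1):\ Z_1,\dots,Z_n\text{ i.i.d. and } f(Z_1,\dots,Z_n)\overset d=X\text{ for some }f\}.$$
Clearly $D_n(X)\ge H(X)/n$. Put
$$\zeta_n=(1-1/n)^n,\qquad c_n=\frac1{1-\zeta_n},\qquad c=\frac e{e-1}=\sup_n c_n,$$
$$\rho_m=\sup_{T\ge0,\ 0<ET<\infty}\ \inf\left\{\frac{ES}{m\,ET}:\ S\text{ is ID},\ S\succeq T^{*m}\right\}.$$

### Previous results

The best bounds I know of are those of Li [1, Theorems 9, 10, 15 and Proposition 14].

* $D_n(X)\le c_nH(X)/n+2.43$ bits. For fixed $X$, the additive term can be taken to be $O(n^{-1/2}\ln n)$.
* $\rho_m\le c$ for all $m$, and $\rho_m\le1+4.71\sqrt{(\log_2m)/m}$ for $m\ge2$. If $X=Y^m$ consists of $m$ i.i.d. copies of $Y$, then $\rho_m$ may replace $c_n$ above.

Li conjectured that $\rho_m\le1+O(m^{-1/2})$ and that this is the correct scaling [1, Conjecture 17]. Bounding $\rho_m$ is a one-sided version of Kolmogorov's uniform limit problem [2]. For the original problem, in the uniform metric, Arak [3] found the rate $m^{-2/3}$. That result gives neither stochastic domination nor control of the mean.

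### New results

**Theorem 1.** Let $n\ge2$.

**(a)** With $u=(c_nH(X)+0.538)/n$, we have $D_n(X)\le u+\eta(\min\{u,1/e\})$. In particular,
$$D_n(X)\le c_nH(X)/n+0.92\text{ bits}.$$
For fixed nonconstant $X$, the additive term is $O(n^{-1}\ln n)$, and this order is optimal.

**(b)** Let $\kappa=\max_{1/2\le z\le1}(h(z)+c\ln z)$, which is about $0.240$ bits. For an absolute constant $\alpha>0$,
$$\sup_X\big(D_n(X)-cH(X)/n\big)=\kappa+O(e^{-\alpha n}).$$

**(c)** Let $c_n^*$ be the infimum of the $\gamma$ for which $\sup_X(D_n(X)-\gamma H(X)/n)<\infty$. Then
$$\frac n{n+1}\,c\le c_n^*<c_n.$$
Thus Li's factor can be lowered for each $n$, but $c$ is the best factor valid for all $n$.

**Theorem 2.** There are absolute constants $b,C>0$ such that, for all $m\ge2$,
$$1+b\,m^{-2/3}\le\rho_m\le1+C\,m^{-2/3}\ln m.$$
For all $Y$ and $n$,
$$D_n(Y^m)\le\big(1+Cm^{-2/3}\ln m\big)\frac{H(Y^m)}n+\ln2+\frac1n.\tag{1}$$
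Conversely, if $\sup_Y(D_n(Y^m)-\gamma H(Y^m)/n)<\infty$ for every $n$, then $\gamma\ge1+bm^{-2/3}$.

Theorem 2 proves Li's conjectured inequality and shows that the true exponent is $2/3$. I have not optimized $C$. The remaining factor $\ln m$ and the exact optimal constants for a given $n$ are left open.

### Results quoted

Besides textbook facts and Li's bound $\rho_m\le c$, we use the following.

* **Feller [4].** There are absolute $b_0,C_0>0$ with this property. Let $S$ be a sum of independent centered variables bounded by $1$ in absolute value, with $\operatorname{Var}S=\sigma^2$. Let $\Phi$ be the standard normal distribution function. If $x\ge0$ and $1+x\le b_0\sigma$, then
$$\left|\ln\frac{P(S>\sigma x)}{\Phi(-x)}\right|\le C_0\frac{(1+x)^3}\sigma.$$
* **Kingman [5].** A random walk from $0$ whose i.i.d. steps have mean $-\mu<0$ and variance $\sigma^2$ has expected supremum at most $\sigma^2/(2\mu)$.
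* **The sharp Feige inequality [6, 7].** If $\xi_1,\dots,\xi_n\ge0$ are independent with means at most $1$, then $P(\sum\xi_i<n+1)\ge(n/(n+1))^n>1/e$. This result, from 2026 preprints, is used only for the lower bound in Theorem 1(c).

## 2. From stochastic domination to exact simulation

If $X=f(Z_1,\dots,Z_n)$ with independent $Z_i$, then
$$\iota_{Z_1}+\dots+\iota_{Z_n}\ge\iota_X.\tag{2}$$
Our first lemma is a near converse. It adapts the "remaining mass" argument of Compton et al. [8]. Throughout, $\mathcal E$ is an independent exponential variable of mean $1$.

**Lemma 1.** Let $x_1$ be a most likely value of $X$, and let $T=\iota_X+\mathcal E\,\mathbf 1\{X\ne x_1\}$. If $Y$ is discrete and $\iota_Y\succeq T$, then $f(Y)\overset d=X$ for some $f$.

*Proof.* Place the atoms $y_1\ge y_2\ge\cdots$ of $Y$, in order, into bins of capacities $p_X(x)$, wherever they fit. Suppose $y_k$ does not fit. Then every bin has less than $y_k$ free space, so
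$$\sum_{j\ge k}y_j<y_k+\sum_{x\ne x_1}\min\{p_X(x),y_k\}.$$
The last sum equals $P(X\ne x_1,\ T>-\ln y_k)$. It is therefore at most $P(\iota_Y>-\ln y_k)\le\sum_{j>k}y_j$, a contradiction. So every atom is placed. Both total masses are $1$, so every bin is filled exactly. ∎

The next lemma uses the greedy construction of [8, 9], with an entropy estimate modeled on [1, Proposition 7].

**Lemma 2.** Let $S\ge0$ have finite mean. There is a discrete $Z$ with $\iota_Z\succeq S$ such that:

1. $H(Z)\le ES+h(\min\{P(S>0),1/2\})$;
2. $H(Z)\le ES+\eta(1-e^{-s})$ if $S\ge s\ge0$ and $P(S=s)\ge e^{-s}$.

*Proof.* Let $Q$ be the left-continuous quantile function of $S$ on $(0,1]$. Starting from $t_0=0$, let $z_k$ be the largest $z\in(0,1-t_{k-1}]$ with $z\le e^{-Q(t_{k-1}+z)}$. Put $t_k=t_{k-1}+z_k$, and stop if $t_k=1$. If $t_k$ had a limit below $1$, the $z_k$ would be bounded away from $0$, which is impossible. So the $z_k$ are the masses of a random variable $Z$.

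Let $s\ge0$ be any lower bound for $S$, and put $z_0=e^{-s}$. The definition and maximality of the masses give
$$-\ln z_{k-1}\le Q(t)\le-\ln z_k\qquad(t_{k-1}<t\le t_k).$$
Hence $\iota_Z\succeq S$. The log-sum inequality, applied to the terms with $k\ge2$, gives
$$H(Z)-ES\le\sum_{k\ge1}z_k\ln\frac{z_{k-1}}{z_k}\le z_1\ln\frac{z_0}{z_1}+\eta(1-z_1).$$
For part 1, take $s=0$ and note that $z_1\ge P(S=0)$. In part 2, we have $z_1=z_0$. ∎

Adding an independent gamma variable of shape $1/n$ and scale $1$ to $S$, and applying both lemmas, gives
$$S\ge0,\quad S^{*n}\succeq\iota_X\quad\Longrightarrow\quad D_n(X)\le ES+\ln2+1/n.\tag{3}$$

We also need a variant of [1, Theorem 9]. For $n\ge2$ let
$$g(p)=\min\{1,\ n(1-(1-p)^{1/n})\}.$$
The second expression is strictly convex, vanishes at $0$, and equals $1$ at $p=1-\zeta_n$. So $g(p)/p$ strictly increases up to that point and strictly decreases after it. In particular,
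$$g(p)\le c_np.\tag{4}$$

**Lemma 3.** Let $T\ge0$ have distribution function $F$, and let $q=\min\{t:F(t)\ge\zeta_n\}$. Let $M$ have distribution function $F^{1/n}$, and set $S=q/n+(M-q)_+$. Then
$$S^{*n}\succeq T,\qquad nES=\int_0^\infty g(1-F(t))\,dt.$$

*Proof.* For independent copies, $\sum S_i\ge\max M_i\overset d=T$. Also $nES=q+\int_q^\infty n(1-F^{1/n})$. ∎

## 3. Proof of Theorem 1

### Part (a)

Let $p_1=p_X(x_1)$, and apply Lemma 3 to the variable $T$ of Lemma 1. Here $F=0$ below $-\ln p_1$, and $F(-\ln p_1)\ge p_1$. By (4),
$$nES\le c_nET+(c_n-1)\ln p_1=c_nH(X)+c_n(1-p_1)+(c_n-1)\ln p_1.$$
The sum of the last two terms is largest at $p_1=\zeta_n$. Since $\zeta_n\ge1/4$, it is at most
$$1-\frac{\ln(1/\zeta_n)}{1/\zeta_n-1}\le1-\frac{\ln4}3<0.538.$$
Thus $s:=q/n\le ES\le u$.

Since $q\ge-\ln p_1$, we have $P(S=s)=F(q)^{1/n}\ge p_1^{1/n}\ge e^{-s}$. Lemma 2(2) and Lemma 1 now give the first bound, because $1-e^{-s}\le u$. The second follows because $0.538/2+1/e<0.92\ln2$.

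By (2), the largest atom of any admissible $Z_1$ has mass at most $p_1^{1/n}$. Therefore
$$D_n(X)\ge h(p_1^{1/n})\qquad\text{whenever }p_1^{1/n}\ge1/2.\tag{5}$$
For fixed $p_1<1$, the right side is asymptotic to $\ln(1/p_1)\,n^{-1}\ln n$. This proves that the order is optimal.

### Part (b)

Let $z_*\approx0.862$ attain the maximum defining $\kappa$. For the lower bound, apply (5) to the uniform law on $\lceil z_*^{-n}\rceil$ points. It gives $D_n(X)-cH(X)/n\ge\kappa-O(z_*^n)$.

For the upper bound, part (a) lets us assume that $n$ exceeds a large absolute constant. Each piece will be an independent pair $(U,W)$.

**The component $U$.** For $s\ge0$, let $U_s$ have $\lfloor e^s\rfloor$ atoms of mass $e^{-s}$ and one atom carrying the remaining mass $y$. Its entropy $\phi(s)=s+y\ln(e^{-s}/y)$ is continuous and unbounded, with $\phi(0)=0$. Moreover,
$$\iota_{U_s}\ge s,\qquad E(\iota_{U_s}-s)^2\le e^{-s},\qquad\phi(s)\le cs+\kappa.\tag{6}$$
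The second inequality uses $x\ln^2x\le1$ on $[0,1]$. For $s\le\ln2$, the third is the definition of $\kappa$. For $s\ge\ln2$, it follows from $\phi(s)-s\le e^{-s-1}\le(c-1)s$.

Write $J=\iota_X$ and $T=J+\mathcal E$. Put
$$q=\min\{t:P(J\le t)\ge1/e\},\qquad\mu=E\min\{J,q\}\ge q/c,$$
$$k=n\kappa/4,\qquad q'=q+2k,\qquad\varepsilon=e^{-n\kappa^2/8},\qquad\delta=\varepsilon^{1/3}.$$
Choose $s$ with $n\phi(s)=n\kappa+c(\mu+2\delta)$. Let $U=U_s$ and $\Sigma\sim\iota_U^{*n}$. By (6),
$$\Sigma\ge ns\ge\mu+2\delta,\qquad E\Sigma\ge q+4k.$$

For i.i.d. $\xi_i\ge0$, Chernoff's method with $e^{-x}\le1-x+x^2/2$ gives $P(\sum\xi_i\le nE\xi_1-t)\le\exp(-t^2/(2nE\xi_1^2))$. Applied to $\iota_U-s$, this yields
$$P(\Sigma<q')\le\varepsilon^{e^s}\le\varepsilon e^{-s}.$$
If $ns-\delta\ge q$, then $P(J\le ns-\delta)\ge1/e$. Otherwise, Markov's inequality for $\min\{J,q\}$ gives $P(J\le ns-\delta)\ge\delta/(ns)$. Since $P(\mathcal E\le\delta)\ge\delta/2$, in both cases
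$$P(T\le ns)\ge\frac{\delta^2}{2ne^s}\ge\varepsilon e^{-s}\ge P(\Sigma<q').\tag{7}$$

**The component $W$.** Define $R\ge0$, independent of $\Sigma$, by
$$P(R>t)=\frac{P(T>q'+t)}{1-\varepsilon}\qquad(t\ge0).$$
We have $P(T\le q')\ge e^{-1}(1-e^{-2k})$ and $\zeta_n\le e^{-1-1/(2n)}$. So for large $n$, the variable $R$ is well defined, $P(R=0)\ge\zeta_n$, and $c_n/(1-\varepsilon)\le c$.

We claim that $\Sigma+R\succeq T$. The comparison of tails is trivial for $t<ns$, and follows from (7) for $ns\le t<q'$. For $t\ge q'$,
$$P(\Sigma+R>t)\ge(1-\varepsilon)P(R>t-q')=P(T>t).$$

Let $S$ have distribution function $F_R^{1/n}$, so that $S^{*n}\succeq R$. By (4), $P(S>t)\le\frac cnP(T>q'+t)$ for $t\ge0$. Let $W$ be given by Lemma 2 for $S$. By Lemma 1, $D_n(X)\le H(U)+H(W)$.

Using $h(x)\le x\ln(e/x)\le kx+e^{-k}$ in Lemma 2(1), we obtain
$$H(W)\le\frac cnE\big[(T-q-k)\mathbf 1\{T>q+2k\}\big]+e^{-k}.$$
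Given $J=q+y$, the expectation equals $y+1-k$ if $y\ge2k$, and $(k+1)e^{y-2k}$ otherwise. For $k\ge1$, both are at most $y_++(k+1)e^{1-k}$. Since $\mu+E(J-q)_+=H(X)$,
$$D_n(X)\le\kappa+\frac cn\big(H(X)+2\delta+(k+1)e^{1-k}\big)+e^{-k}.$$
The error is exponentially small in $n$, uniformly in $X$.

### Part (c)

Let $Y_{p,M}$ equal $0$ with probability $1-p$, and otherwise be uniform on $\{1,\dots,M\}$. Then
$$H(Y_{p,M})\le p\ln M+\ln2,\qquad\iota_{Y_{p,M}}\ge(\ln M)\,\mathbf 1\{Y_{p,M}\ne0\}.\tag{8}$$
Take $X=Y_{p,M}$ with $p=1-1/e$. By (2), $P(\sum\iota_{Z_i}<\ln M)\le1/e$. The sharp Feige inequality forces $H(Z_1)>\ln M/(n+1)$. Letting $M\to\infty$ gives the lower bound.

For the upper bound, let $\bar F(t)=P(\iota_X>t)$ and $p_0=1-\zeta_n$. Lemma 3 gives $S_1$ with $S_1^{*n}\succeq\iota_X$ and $nES_1=\int_0^\infty g(\bar F)$.

For a second construction, fix $y<1$ with $y^n>p_0$, and let $t_0=\min\{t:\bar F(t)\le y^n\}$. Apply Lemma 3 to the law with tail $y^{-n}\bar F(t_0+t)$, $t\ge0$, obtaining $S'$. Let $S_2=t_0/n+BS'$, where $B$ is an independent Bernoulli$(y)$ variable. Considering the event that all $n$ copies of $B$ equal $1$ shows that $S_2^{*n}\succeq\iota_X$. Also $nES_2=\int_0^\infty g_2(\bar F)$, where
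$$g_2(p)=y\,g(p/y^n)\quad(p\le y^n),\qquad g_2(p)=1\quad(p>y^n).$$

The ratio $g_2(p)/p$ is bounded. Near $p_0$ it equals $y/p$, so it stays a fixed amount below $c_n$ on a neighborhood of $p_0$. Outside that neighborhood, $g(p)/p$ stays a fixed amount below $c_n$. Hence for small $\theta>0$ there is $\gamma<c_n$ with $(1-\theta)g(p)+\theta g_2(p)\le\gamma p$ on $[0,1]$. Thus $n\min\{ES_1,ES_2\}\le\gamma H(X)$, and (3) finishes the proof. ∎

## 4. The upper bound in Theorem 2

We split the values of a summand into three ranges. Small values are handled by a quantile inequality, and the rarest values by Poissonization. In between, we replace binomial counts by counts that have equal mean and variance but a lighter left tail than the Poisson law. We then dominate the resulting compound laws by ID laws.

### 4.1 Laws of small width

**Lemma 4.** There is an absolute $C_1$ with the following property. If $V\ge0$ is supported in an interval of length $w$, there are ID laws $V',V''$ with $EV'=EV$ and $EV''\le C_1w$ such that
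$$V^{*k}\preceq(V')^{*k}*V''\qquad\text{for all integers }k\ge0.$$

*Proof.* Let $S$ and $\sigma$ be as in Feller's theorem. We first derive a quantile inequality of a standard type (see [10]). For an absolute $L\ge1$,
$$P\big(S\le\sigma z+L(1+z^2)\big)\ge\Phi(z)\qquad(z\in\mathbb R).\tag{9}$$
Put $y=1+|z|$. Let $A$ be a large constant, and let $b_1=\min\{b_0/2,1/(2A)\}$.

Suppose $y\le b_1\sigma$. Set $\delta=Ay^2/\sigma\le y/2$ and $x=z+\delta$. Apply Feller's theorem at $|x|$, to $S$ if $x\ge0$ and to $-S$ otherwise. Its logarithmic error is at most $8C_0\delta y/A$. The usual bounds on the normal hazard rate give an absolute $b_2>0$ such that:

* if $x\ge0$, then $z\ge-1$ and $\ln\Phi(-z)-\ln\Phi(-x)\ge b_2\delta y$;
* if $x<0$, then $1+|t|\ge y/2$ on $[z,x]$, and $\ln\Phi(x)-\ln\Phi(z)\ge b_2\delta y$.

Taking $A=8C_0/b_2$ gives $P(S\le\sigma z+Ay^2)\ge\Phi(z)$.

Suppose instead that $y>b_1\sigma$. Bernstein's inequality gives $P(S>2\sigma y+2y^2)\le e^{-2y^2}\le\Phi(-z)$, and $2\sigma y+2y^2\le\sigma z+(3/b_1+2)y^2$. This proves (9).

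By (9), $S\preceq\sigma G+L(1+G^2)$ for a standard normal $G$. Comparing Laplace transforms shows that $(G+\theta)^2$ is the independent sum of a $\chi_1^2$ variable and $\operatorname{Poi}(\theta^2/2)$ exponential variables of mean $2$.

The case $w=0$ is trivial. Otherwise apply the above to $k$ copies of $(V-EV)/w$, and complete the square. This gives the lemma with $V''=Lw(1+G^2)$ and
$$V'=EV-\frac{\operatorname{Var}V}{4Lw}+(2Lw\,\mathcal E)^{*\operatorname{Poi}(\operatorname{Var}V/(8L^2w^2))}.$$
The constant term is nonnegative because $\operatorname{Var}V\le w\,EV$. ∎

### 4.2 A counting law

For an integer $a\ge1$ and real $t\ge4a$, let $Q_{a,t}$ be the law of the independent sum
$$a+2\operatorname{Poi}(a/2)+\operatorname{Poi}(t-2a).$$
Translated compound Poisson laws of this kind are used for moment matching in, for example, [11]. The mean of $Q_{a,t}$ is $t$, and $Q_{a,2t}=Q_{a,t}*\operatorname{Poi}(t)$. If $V$ is ID, so is $V^{*Q_{a,t}}$, since it is $V^{*a}$ convolved with two compound Poisson laws.

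**Lemma 5.** Let $q_j$ be the masses of $Q_{a,t}$. For $j>a$, the ratio $x_j=q_{j-1}/q_j$ satisfies
$$\frac j{x_j}\ge t-\frac{2a}t+a\,\frac{(1-x_j)^2}{x_j}.$$

*Proof.* Put $s=t-2a\ge t/2$ and $x_a=0$. The generating function gives $(j-a)q_j=sq_{j-1}+aq_{j-2}$, that is,
$$j-a=x_j(s+ax_{j-1}).\tag{10}$$
The differences $d_j=x_j-x_{j-1}$ therefore satisfy
$$d_{a+1}=1/s,\qquad d_{j+1}=\frac{1-ax_jd_j}{s+ax_j}.$$
We claim that $0\le d_j\le1/(s+ax_{j-1})$. If this holds for $j$, then $ax_j\le ax_{j-1}+a/s\le ax_{j-1}+s$. Hence $0\le ax_jd_j\le1$, and the claim holds for $j+1$.

In particular $x_{j-1}\ge x_j-1/s$. By (10),
$$j/x_j=a/x_j+s+ax_{j-1}\ge t-a/s+a(1/x_j-2+x_j).\qquad∎$$

**Lemma 6.** Let $K\sim\operatorname{Bin}(n,p)$ and $\ell=np>0$. Suppose the integers $r\ge8$ and $a$ satisfy
$$pr\le1,\qquad r^2\ge8\ell\ln\ell,\qquad5000\,\ell^2/r^2\le a\le\ell/4.$$
Put $\lambda=\ell+2a/\ell+3pr$. Then
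$$Q_{a,\lambda}\succeq K+\lfloor(\ell-K)_+/r\rfloor.$$

*Proof.* Let $q_j$ and $\pi_j$ be the masses of $N\sim Q_{a,\lambda}$ and $K$. For $a<j\le n$, put $\alpha_j=jq_j/q_{j-1}$. For $1\le j\le n$, put $\beta_j=j\pi_j/\pi_{j-1}$. With $y=(\ell-j)_+$,
$$\beta_j=\ell+\frac p{1-p}(\ell+1-j)\le\min\{2\ell,\ \ell+2p(1+y)\}.$$
Lemma 5 first gives $\alpha_j\ge\ell$, so $x_j\le j/\ell$. Substituting this back gives $\alpha_j\ge\ell+3pr+ay^2/(j\ell)$. Also $2py\le p^2r^2+y^2/r^2\le pr+ay^2/(2j\ell)$. Therefore
$$\alpha_j\ge\beta_j+\frac{a(\ell-j)_+^2}{2j\ell}.\tag{11}$$
The likelihood ratio $L_j=q_j/\pi_j$, which is $0$ for $j<a$ and infinite for $j>n$, is thus nondecreasing. In particular $N\succeq K$.

By quantile coupling, it suffices to show that $P(N<k+i)\le P(K<k)$ for each $k$, where $i=\lfloor(\ell-k)_+/r\rfloor$. The case $i=0$ is done. For $i\ge1$, we show that $q_J\le\pi_{J-i}$ whenever $a\le J<k+i$, and then sum over $J$.

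Fix such a $J$ and put
$$d=\ell-J,\qquad J'=J+\lceil d/2\rceil,\qquad\Lambda=\ln\big(1+d/(4J)\big).$$
We have $d\ge i(r-1)+1\ge\max\{r,ir/2\}$ and $1\le i\le\ell/r\le a/2\le J/2$. We bound the three factors in
$$\frac{q_J}{\pi_{J-i}}=\frac{\pi_J}{\pi_{J-i}}\cdot\frac{L_J}{L_{J'}}\cdot L_{J'}.$$

*First factor.* For $J-i<j\le J$, we have $\beta_j-j\le(1+2p)(d+i)\le2d$, so $\beta_j/j\le1+4d/J$. Hence
$$\ln(\pi_J/\pi_{J-i})\le i\ln(1+4d/J)\le16i\Lambda.$$

*Second factor.* For $J<j\le J'$, we have $\ell-j\ge d/3$. By (11), $\alpha_j/\beta_j\ge1+\theta/j$, where $\theta=ad^2/(36\ell^2)\le j$. Also $\theta\ge5000i^2/144\ge34i$. Hence
$$\ln\frac{L_{J'}}{L_J}\ge\frac\theta2\sum_{j=J+1}^{J'}\frac1j\ge\frac\theta2\ln\frac{J'+1}{J+1}\ge17i\Lambda.$$

*Third factor.* Monotonicity of $L_j$ gives $L_{J'}P(K\ge J')\le1$. Chernoff's bound gives $P(K<J')\le e^{-d^2/(8\ell)}\le1/\ell$. Since $d\ge4$ and $J\le\ell-1$,
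$$\ln L_{J'}\le\ln\big(1+1/(\ell-1)\big)\le\Lambda.$$

Together these give $\ln(q_J/\pi_{J-i})\le(16i-17i+1)\Lambda\le0$. ∎

### 4.3 Restoring infinite divisibility

For general $V$, the law $V^{*Q_{a,\lambda}}$ need not be ID, because of the factor $V^{*a}$. We repair this by repeatedly halving the range from which these summands are drawn.

Let $v:(0,\infty)\to[0,\infty)$ be nonincreasing and zero on $[m,\infty)$. Write $v[x,y]$ for the law of $v(U)$ with $U$ uniform on $(x,y)$. Put
$$\Omega_a(u)=\sum_{0\le k\le\log_2m}2^{-k}\big(v(u)-v(u+2^ka)\big).$$

**Lemma 7.** Let $V=v[u,u+x]$, where $u>0$, $0<x\le\lambda$ and $4a\le\lambda\le m/2$. Then $V^{*Q_{a,\lambda}}$ is dominated by an ID law of mean at most $\lambda EV+8(1+C_1)\Omega_a(u)$.

*Proof.* Suppose $\lambda=2t\ge8a$. Put $\varepsilon=2a/t$ and $\theta=\frac12(1-\varepsilon/t)$. Then $V$ is the mixture of
$$V_+=v[u,u+\theta x]\quad\text{and}\quad V_-=v[u+\theta x,u+x]$$
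with weights $\theta$ and $1-\theta$.

Let $N\sim Q_{a,t}$ and $N'\sim\operatorname{Poi}(t)$ be independent. Condition on $N+N'=k$. By Lemma 5, for $a<j\le k$, the ratio of the conditional masses of $N$ at $j$ and $j-1$ is at least
$$\frac{k-j+1}j\cdot\frac{t-\varepsilon}t\ge\frac{k-j+1}j\cdot\frac\theta{1-\theta}.$$
So the conditional law of $N$ dominates $\operatorname{Bin}(k,\theta)$. Every value of $V_+$ is at least every value of $V_-$, and therefore
$$V^{*Q_{a,2t}}\preceq V_+^{*Q_{a,t}}*V_-^{*\operatorname{Poi}(t)}.$$
The last factor is ID. The mean has increased by
$$\varepsilon(EV_+-EV_-)\le\frac{2a}t\big(v(u)-v(u+2t)\big).$$
This is at most $8$ times the term of $\Omega_a(u)$ whose index $k$ satisfies $2^{k-1}a<2t\le2^ka$.

Since $\theta x\le t$, we may repeat the step with $(V_+,t)$ in place of $(V,\lambda)$. Different steps use different terms of $\Omega_a(u)$. Stop when the parameter lies in $[4a,8a)$. The remaining summand law has width at most $v(u)-v(u+8a)\le8\Omega_a(u)$. Apply Lemma 4 to it, conditionally on the count. ∎

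A suitable starting point $u$ exists in every dyadic interval. Indeed, for $y,t>0$,
$$\int_y^{2y}\big(v(u)-v(u+t)\big)\,du\le\int_y^{y+t}v\le t\,v(y).$$
By averaging, some $u\in[y,2y]$ satisfies
$$\Omega_a(u)\le(1+\log_2m)\,a\,v(y)/y.\tag{12}$$

### 4.4 Assembling the bound

Since $\rho_m\le c$, we may assume $m\ge512$. Normalize $ET=1$, and write $T\sim v[0,m]$ with $v$ as above, so that $\int_0^mv=m$. All implied constants below are absolute. Put
$$r=\lceil m^{1/3}\rceil,\qquad\Delta=10^6r\ln m,\qquad u_0=mP(T>\Delta)\le\frac m\Delta\le\frac{r^2}{10^6\ln m}.$$
Then $v>\Delta$ on $(0,u_0)$ and $v\le\Delta$ on $(u_0,m)$.

**The blocks.** Let $y_i=4^{-i}u_0$, and let $I\ge0$ be the least index with $y_I\le r$. Thus $I=O(\ln m)$. For $1\le i\le I$ we have $y_i>r/4$. For these $i$, set
$$a_i=\lceil320000\,y_i^2/r^2\rceil\le320016\,y_i^2/r^2,$$
and choose $u_i\in[y_i,2y_i]$ satisfying (12) with $a=a_i$ and $y=y_i$.

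For $0\le i\le I$, put $A_i=v[u_i,m]$ and $n_i=\lceil m-u_i\rceil$. Monotonicity of $v$ gives $EA_i\le1$. For $1\le i\le I$, put
$$V_i=v[u_i,u_{i-1}],\qquad p_i=\frac{u_{i-1}-u_i}{m-u_i},\qquad\ell_i=n_ip_i.$$
We have $0\le\ell_i-(u_{i-1}-u_i)\le p_i$, so $2y_i\le\ell_i\le\min\{8y_i,u_0\}$. The bound on $u_0$ now shows that $(n_i,p_i,r,a_i)$ satisfies all hypotheses of Lemma 6. Since $a_i/\ell_i^2$ and $r/n_i$ are $O(r^{-2})$, the resulting parameter satisfies
$$u_{i-1}-u_i\le\lambda_i\le(1+O(r^{-2}))(u_{i-1}-u_i).\tag{13}$$
Also $4a_i\le\lambda_i\le\ell_i+4\le m/2$.

**Separating one block.** We claim that there is $W_i\ge0$ with $EW_i\le2r$ and
$$A_i^{*n_i}\preceq V_i^{*Q_{a_i,\lambda_i}}*A_{i-1}^{*n_{i-1}}*W_i.\tag{14}$$
The left side is a sum of $K\sim\operatorname{Bin}(n_i,p_i)$ samples of $V_i$ and $n_i-K$ samples of $A_{i-1}$. Take these from two independent infinite sequences, independent of $K$. Let $G=\lfloor(\ell_i-K)_+/r\rfloor$. Since $n_i-\ell_i\le n_{i-1}+1$ and $\ell_i-K<(G+1)r$, integrality gives
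$$n_i-K\le n_{i-1}+(G+1)r.$$

Set aside the first $n_{i-1}$ samples of $A_{i-1}$. Divide the rest into consecutive groups of $r$, with sums $R_0,R_1,\dots$. Let $w=\inf_{x<u_{i-1}}v(x)\ge\Delta\ge2r$, so that $A_{i-1}\le w\le V_i$. Define
$$W_i=R_0+\sup_{k\ge0}\sum_{j=1}^k(R_j-w).$$
Since $ER_j\le r$ and $\operatorname{Var}R_j\le rw$, Kingman's bound gives
$$EW_i\le r+\frac{rw}{2(w-r)}\le2r.$$

Now $R_0+\dots+R_G\le W_i+Gw$, and $Gw$ is at most the sum of $G$ further samples of $V_i$. The variable $W_i$ is independent of $K$, of the samples of $V_i$, and of the samples set aside. Thus
$$A_i^{*n_i}\preceq V_i^{*(K+G)}*A_{i-1}^{*n_{i-1}}*W_i,$$
and Lemma 6 gives (14).

**The rarest values.** Put $p=u_I/m\le2r/m$ and $\lambda=-m\ln(1-p)\le(1+p)u_I$. Since $\operatorname{Bin}(m,p)\preceq\operatorname{Poi}(\lambda)$,
$$T^{*m}\preceq v[0,u_I]^{*\operatorname{Poi}(\lambda)}*A_I^{*n_I}*A_I^{*(m-n_I)}.\tag{15}$$
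The first factor is omitted if $u_I=0$.

**The total mean.** Starting from (15), apply (14) for $i=I,\dots,1$. The resulting factors are dominated by ID laws whose means are bounded as follows.

* The first factor of (15) is already ID, with mean at most $(1+O(r^{-2}))\int_0^{u_I}v$.
* For block $i$, Lemma 7 with (12) and (13) gives mean at most
$$(1+O(r^{-2}))\int_{u_i}^{u_{i-1}}v+O\big(r^{-2}y_iv(y_i)\ln m\big).$$
* For $A_0^{*n_0}$, Lemma 4 gives mean at most $\int_{u_0}^mv+1+C_1\Delta$.
* The convolution of all the $W_i$ and $A_I^{*(m-n_I)}$ has mean at most $2r(I+1)$. Since $\rho_1\le c$, it is dominated by an ID law of mean $O(r\ln m)$.

Finally, $\sum_iy_iv(y_i)\le\frac43\sum_i\int_{y_i/4}^{y_i}v\le\frac43m$. So $T^{*m}$ is dominated by an ID law of mean at most
$$m+O\big((m/r^2+r)\ln m\big)=m+O(m^{1/3}\ln m).$$
This proves the upper bound on $\rho_m$. To obtain (1), take $T=\iota_Y$ and apply (3) to the $n$-th convolution root of the dominating law. ∎

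## 5. The lower bound in Theorem 2

**Proposition 8.** Let $B\sim\operatorname{Bin}(m,p)$ with $p=m^{-2/3}$, and let $\ell=EB=m^{1/3}$. There is an absolute $b'>0$ such that, for all large $m$, every ID law $S\succeq B$ has $ES\ge\ell+b'/\ell$.

*Proof.* Otherwise there is a sequence $m\to\infty$, and there are ID variables $S$ coupled so that $S\ge B$, with $\delta:=E(S-B)=o(1/\ell)$. Write $S=d+\sum_{x\in\Pi}x$, where $d\ge0$ and $\Pi$ is a Poisson process on $(0,\infty)$ with intensity $\nu$.

**Step 1: rounding to integers.** Let $[x]=\lfloor x+1/2\rfloor$ and $\|x\|=|x-[x]|$. Put $N=\sum_{x\in\Pi}[x]$ and $R=S-N$. Since $B$ is an integer, $E\|R\|=E\|S\|\le\delta$. Hence
$$\exp\Big(-\int(1-\cos2\pi x)\,d\nu\Big)=|Ee^{2\pi iS}|\ge1-2\pi\delta.$$
As $1-\cos2\pi x\ge8\|x\|^2$, it follows that $\operatorname{Var}R=\int\|x\|^2d\nu=O(\delta)$.

Let $j=[ER]$. Then $|ER-j|\le E\|R\|+E|R-ER|=O(\sqrt\delta)$, so $E(R-j)^2=O(\delta)$. The inequality $|y|\le\|y\|+2y^2$ gives $E|R-j|=O(\delta)$. Therefore
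$$E|N+j-B|=O(\delta).\tag{16}$$

Let $\Lambda=\nu([1/2,\infty))\le2ES$, and let $S_0=d+\sum_{x\in\Pi,\,x<1/2}x$. By Cauchy–Schwarz,
$$|ES_0-ER|\le\sqrt{\Lambda\operatorname{Var}R}=o(1).$$
So $ES_0=j+o(1)$, and in particular $j\ge0$ for large $m$. Passing to a subsequence, we may assume that always $j=0$ or always $j\ge1$.

**Step 2: the case $j=0$.** Here $ES_0=o(1)$ and $\operatorname{Var}S_0\le\operatorname{Var}R$. Chebyshev's inequality gives $P(S_0\ge1)=O(\delta)$. Also $\Lambda\le EN=\ell+O(\delta)$ by (16). Thus
$$e^{-\ell-1/(2\ell)}\ge(1-p)^m=P(B=0)\ge P(S<1)\ge e^{-\Lambda}P(S_0<1)\ge e^{-\ell-O(\delta)}.$$
This contradicts $\delta=o(1/\ell)$.

**Step 3: the case $j\ge1$.** Put $\tau=\ell^{-1/2}$ and $\nu_k=\nu\{x:[x]=k\}$ for $k\ge1$. The characteristic function of $N+j$ is $e^{\psi(t)}$, where
$$\psi(t)=ijt+\sum_k\nu_k(e^{ikt}-1).$$
Let $\psi_0(t)=\ell(e^{it}-1)$. Uniformly on $[0,\tau]$, we have $Ee^{itB}=e^{\psi_0(t)+O(\tau^4)}$ and $|e^{\psi_0(t)}|\ge e^{-1/2}$. By (16), $e^{\psi-\psi_0}=1+o(\tau^3)$ uniformly on this interval. The function $\psi-\psi_0$ is continuous and vanishes at $0$. Using (16) also for the means, we obtain
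$$\psi(\tau)=\psi_0(\tau)+o(\tau^3),\qquad j+\sum_kk\nu_k=\ell+o(\tau^2).$$

Put $f_2(x)=1-\cos x$ and $f_3(x)=x-\sin x$. Taking real and imaginary parts gives $\sum_k\nu_kf_s(k\tau)=\ell f_s(\tau)+o(\tau^3)$ for $s=2,3$. Consequently
$$\sum_k\nu_k\left(\frac{f_3(k\tau)}{f_3(\tau)}-2\frac{f_2(k\tau)}{f_2(\tau)}+k\right)=-j+o(1).\tag{17}$$
For small $\tau$, however, every bracket is nonnegative.

* For $k=1$ it is zero.
* For $2\le k\le1/\tau$ it is at least $0.95k^3-2k^2+k>0$. Here we use $0.95x^3/6\le f_3(x)\le x^3/6$ on $[0,1]$, and $f_2(k\tau)\le k^2f_2(\tau)$.
* For $k>1/\tau$, the first term is at least $6f_3(1)\tau^{-3}$, while the second is $O(\tau^{-2})$.

This contradicts (17). ∎

Proposition 8 gives $\rho_m\ge1+b'/\ell^2=1+b'm^{-2/3}$ for large $m$.

Now suppose $\gamma$ satisfies the hypothesis in the last sentence of Theorem 2. Fix $n$ and take $Y=Y_{p,M}$ with $p=m^{-2/3}$. By (2) and (8), for large enough $M$ there are admissible pieces such that
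$$S_n=\frac1{\ln M}\sum_{i=1}^n\iota_{Z_i}\quad\text{satisfies}\quad S_n\succeq B,\qquad ES_n\le\gamma\ell+1/n.$$
The sequence $(S_n)$ is tight, and $S_n$ is a sum of $n$ i.i.d. nonnegative variables. Any subsequential weak limit is therefore ID, dominates $B$, and has mean at most $\gamma\ell$. Proposition 8 gives $\gamma\ge1+b'm^{-2/3}$ for large $m$.

Finally, grouping summands shows that $\rho_m\ge\rho_{km}$. Grouping symbols shows that a factor $\gamma$ valid for $m$ is valid for $km$. Taking $k$ to be a large absolute constant extends both lower bounds to all $m$, with $b=b'k^{-2/3}$. This completes the proof of Theorem 2. ∎
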